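\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,hyperref}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\rg}{\textup{rg}}
\newcommand{\rs}{\textup{rs}}
\newcommand{\s}{\textup{ss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Powers in $\GL(n,q)$]{A short proof of the generating functions for the powers in $\GL(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kundu and Singh found generating functions for the $M^{th}$ powers in $\GL(n,q)$, counted as
elements and as conjugacy classes, and for the regular, regular semisimple and semisimple ones
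among them. Their result has three parts, each with its own hypothesis on $M$. We give one short
proof of all three. It consists of two elementary lemmas and a computation of
$\dim\ker f(X^M)^j$, and it needs no hypothesis on $M$ or $q$.
\end{abstract}

\maketitle

\section{Introduction}

Many counting problems in $\GL(n,q)$ can be solved one irreducible polynomial at a time, and the
answer is then a generating function in the form of a product. Counting the image of the power map
$X\mapsto X^M$, for a fixed integer $M\geq 2$, is a problem of this kind. The main result of Kundu
and Singh~\cite{KS} gives the products, for classes and for elements, in the following cases:
\begin{enumerate}
\item[(i)] regular and regular semisimple powers, when $(M,q)=1$;
\item[(ii)] semisimple powers and all powers, when $M$ is a prime power and $(M,q)=1$;
\item[(iii)] all four kinds of powers, when $M$ is the characteristic of $\F_q$.
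\end{enumerate}
In this article we obtain these as special cases of Theorem~\ref{main}, which holds for every $M$
and every $q$. The only facts about $\GL(n,q)$ used in its proof are the rational canonical form
and the order of a centralizer.

\subsection{Motivation}

The proof in~\cite{KS} of (i) and (ii) starts from Butler's theorem~\cite{Bu} on the factorisation
of $f(x^M)$. It raises Jordan blocks to the power $M$ over a splitting field and reassembles the
Galois conjugate blocks. To count all classes it then passes to a second parametrisation of them,
due to Macdonald. Case (iii) is a separate argument, modelled on Miller's enumeration of squares in
characteristic two~\cite{Mi}, and it refers to~\cite{Mi} for the method of proof of a lemma on
partitions. The survey~\cite{PS} describes later work on other classical groups.

We record a conjugacy class by the dimensions of the kernels of the matrices $f(\alpha)^j$, that
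is, by the transposes of the usual partitions. In these coordinates the power map is linear, and a
single equation, \eqref{key}, describes it whether or not the characteristic divides $M$. To read
off the image, we need just one fact about the degrees of the irreducible factors of $f(x^M)$: the
smallest divides all the others. No matrix is multiplied out, and the proof of the criterion has no
cases.

The ingredients have a history. Kernel dimensions were used to decide the existence of roots of
complex matrices by Cross and Lancaster~\cite{CL} and by Psarrakos~\cite{Ps}. Lemma~\ref{blocks} is
the combinatorial content of Psarrakos's criterion for nilpotent matrices, and it appears in
transposed form as~\cite[Proposition 3]{Mi} and~\cite[Lemma 10.2]{KS}. For $(M,q)=1$,
Lemma~\ref{degrees} can be extracted from~\cite{Bu}, and our proof shares with that paper the idea
of looking at the order of a root. Both lemmas are proved here in full. Roots of matrices over other
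fields are studied in~\cite{Ot, Gr}, and we claim no priority for the existence criterion as such.
What we add is the short route to it and to the enumeration, which we have not seen stated for
arbitrary $M$.

\subsection{Organisation of the paper}

Section~\ref{S-cycle} fixes the notation. The whole proof is formed by Lemma~\ref{degrees} on
polynomials, Lemma~\ref{blocks} on partitions, the criterion in Theorem~\ref{criterion}, and the
resulting products in Theorem~\ref{main}. The exponents in these products are evaluated in
Proposition~\ref{count}, and (i)--(iii) are read off in Section~\ref{S-gf}.

The last two sections are supplements. Section~\ref{S-prime} derives the closed forms
of~\cite[Section 8]{KS} for prime $M$ from one functional equation. Section~\ref{S-exact} proves the
exact value in~\cite[Theorem 9.3]{KS}, extends it to composite $M$, and corrects two auxiliary
formulas of that section. Statement numbers in~\cite{KS} refer to its arXiv text.

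%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycle index in $\GL(n,q)$}\label{S-cycle}

A partition is a non-increasing sequence $w=(w_1,w_2,\ldots)$ of non-negative integers with finite
sum $|w|$. Partitions are added, and multiplied by positive integers, term by term. Let $\Phi$ be
the set of monic irreducible polynomials over $\F_q$ other than $x$.

For $\alpha\in\GL(n,q)$ and $f\in\Phi$, let $w_f(\alpha)_j$ be the number of elementary divisors
$f^k$ of $\alpha$ with $k\geq j$. Thus $w_f(\alpha)$ is the transpose of the partition $\lambda_f$
used in~\cite{KS}. On $\F_q[x]/(f^k)$, the kernel of $f^j$ has dimension $\min(j,k)\deg f$, so
\begin{equation}\label{kernel}
\dim\ker f(\alpha)^j=\deg f\cdot\bigl(w_f(\alpha)_1+\cdots+w_f(\alpha)_j\bigr).
\end{equation}
By the rational canonical form, $\alpha\mapsto (w_f(\alpha))_{f\in\Phi}$ is a bijection from the
conjugacy classes of $\GL(n,q)$ to the families of partitions with $\sum_f|w_f|\deg f=n$. The
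centralizer of $\alpha$ has order $\prod_f z(w_f(\alpha);q^{\deg f})$, where
$$z(w;Q)=\prod_{j\geq 1}\Bigl(Q^{w_j^2}\prod_{i=1}^{w_j-w_{j+1}}(1-Q^{-i})\Bigr)$$
(see~\cite[Chapter IV, Section 2]{Ma}).

Suppose that for each $f$ we are given a set $W_f$ of partitions containing the zero partition.
Consider those $\alpha$ with $w_f(\alpha)\in W_f$ for all $f$. The number of their classes, and
their proportion in $\GL(n,q)$, are the coefficients of $u^n$ in
\begin{equation}\label{cycle}
\prod_{f\in\Phi}\ \sum_{w\in W_f}u^{|w|\deg f}
\qquad\text{and}\qquad
\prod_{f\in\Phi}\ \sum_{w\in W_f}\frac{u^{|w|\deg f}}{z(w;q^{\deg f})}
\end{equation}
respectively, as one sees by expanding. The second product is the cycle index of Kung~\cite{Ku} and
Stong~\cite{St}.

\subsection{Regular, semisimple and regular semisimple elements}

An element is \emph{semisimple} if each $w_f$ has the form $(m)$ with $m\geq 0$. It is
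\emph{regular} if each $w_f$ has the form $(1^m)=(1,\ldots,1)$, and \emph{regular semisimple} if
both conditions hold. For $m\geq 1$,
\begin{equation}\label{special}
z((m);Q)=|\GL(m,Q)|,\qquad z((1^m);Q)=Q^{m-1}(Q-1).
\end{equation}

\subsection{The main problem}

Fix $M\geq 2$. Throughout, $p$ is the characteristic of $\F_q$ and \emph{$e$ is the largest power
of $p$ dividing $M$}. Let $\GL(n,q)^M$ be the set of $M^{th}$ powers and $c(n,q,M)$ the number of
conjugacy classes in it. We seek
$$C(u)=1+\sum_{n\geq 1}c(n,q,M)u^n,\qquad
E(u)=1+\sum_{n\geq 1}\frac{|\GL(n,q)^M|}{|\GL(n,q)|}u^n.$$
A subscript $\s$, $\rg$ or $\rs$ on $C$ or $E$ restricts the count to the powers that are
semisimple, regular or regular semisimple.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$M$-power polynomials}\label{S-poly}

We attach one integer to each polynomial in $\Phi$.

\begin{definition}\label{def-s}
Let $f\in\Phi$ have degree $d$, and let $\tau$ be the common multiplicative order of its roots. Let
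$M_\tau$ be the largest divisor of $M$ all of whose prime factors divide $\tau$. Define $s(f)$ to be
the order of $q^d$ modulo $\tau M_\tau$.
\end{definition}

Since $q^d\equiv 1\pmod\tau$, and the residues modulo $\tau M_\tau$ that are $1$ modulo $\tau$ form
a multiplicative group of order $M_\tau$, the number $s(f)$ is defined and divides $M_\tau$. In
particular it divides $M/e$, because $p\nmid\tau$. Write
$$h(n)=\frac{q^n-1}{(M,q^n-1)}$$
for the order of the group $(\F_{q^n}^*)^M$.

\begin{lemma}\label{degrees}
Let $f\in\Phi$ have degree $d$, and put $s=s(f)$.
\begin{enumerate}
\item A root of $f$ lies in $(\F_{q^n}^*)^M$ if and only if $sd\mid n$.
\item We have $f(x^M)=(g_1\cdots g_l)^e$ with distinct $g_i\in\Phi$. Every $\deg g_i$ is a
multiple of $sd$, and one of them equals $sd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A root lies in this group if and only if $\tau\mid h(n)$. Comparing the exponents of each prime
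that divides $\tau$, we see that this means $\tau M_\tau\mid q^n-1$. As $d$ is the order of $q$
modulo $\tau$, the order of $q$ modulo $\tau M_\tau$ is $sd$.

(2) We have $f(x^M)=\prod_\zeta(x^{M/e}-\zeta^{1/e})^e$, where $\zeta$ runs over the roots of $f$.
These are distinct and non-zero, and $p\nmid M/e$. So every root of $f(x^M)$ has multiplicity $e$,
which gives the factorisation. If $\eta$ is a root of $g_i$, then $\eta^M$ is a root of $f$, and (1)
gives $sd\mid\deg g_i$. Also by (1), some $\eta\in\F_{q^{sd}}$ is a root of $f(x^M)$. Its minimal
polynomial is a $g_i$ of degree at most $sd$.
\end{proof}

In~\cite{KS}, $f$ is called an \emph{$M$-power polynomial} if $f(x^M)$ has an irreducible factor of
degree $\deg f$. By the lemma this says that $s(f)=1$. Let $N_M(q,d,s)$ be the number of $f\in\Phi$
of degree $d$ with $s(f)=s$, and put $N_M(q,d)=N_M(q,d,1)$. The next formula contains the counts
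in~\cite[Propositions 3.3 and 3.8]{KS} and is found by the same method.

\begin{proposition}\label{count}
With $\mu$ the M\"obius function,
$$N_M(q,d,s)=\frac1d\sum_{a\mid d}\sum_{b\mid s}\mu(a)\mu(b)\gcd\bigl(q^{d/a}-1,\ h(ds/b)\bigr).$$
\end{proposition}

\begin{proof}
The group $\F_{q^{d/a}}^*\cap(\F_{q^{dn}}^*)^M$ has order $\gcd(q^{d/a}-1,h(dn))$. Hence the number
of elements of degree $d$ in $(\F_{q^{dn}}^*)^M$ is $\sum_{a\mid d}\mu(a)\gcd(q^{d/a}-1,h(dn))$. By
Lemma~\ref{degrees}(1), it is also $d\sum_{s\mid n}N_M(q,d,s)$. Apply M\"obius inversion in $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$M^{th}$ powers in $\GL(n,q)$}\label{S-powers}

\subsection{A map on partitions}

For a partition $\nu$, let $B(\nu)$ be the partition obtained by adding its terms in consecutive
blocks of length $e$:
$$B(\nu)_j=\nu_{(j-1)e+1}+\cdots+\nu_{je}.$$
The map $B$ is additive and preserves $|\nu|$. Call a partition \emph{admissible} if, for each
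$k\geq 1$, at most one of its terms lies strictly between $(k-1)e$ and $ke$. Multiples of $e$ may
occur any number of times, so
\begin{equation}\label{T}
T_e(u):=\sum_{\kappa\text{ admissible}}u^{|\kappa|}
=\prod_{k\geq 1}\frac{1+\sum_{i=1}^{e-1}u^{ke-i}}{1-u^{ke}}.
\end{equation}
When $(M,q)=1$ we have $e=1$. Then $B$ is the identity and every partition is admissible.

\begin{lemma}\label{blocks}
The image of $B$ is the set of admissible partitions.
\end{lemma}

\begin{proof}
A partition $\kappa$ is admissible exactly when each interval $[\kappa_{j+1},\kappa_j]$ contains a
multiple of $e$. If $\kappa=B(\nu)$, then $e\nu_{je}$ is such a multiple. Conversely, the existence
of such a multiple gives $\lfloor\kappa_j/e\rfloor\geq\lceil\kappa_{j+1}/e\rceil$. Split each
$\kappa_j$ into $e$ integers equal to $\lceil\kappa_j/e\rceil$ or $\lfloor\kappa_j/e\rfloor$, the
larger ones first. The resulting sequence $\nu$ is non-increasing, and $B(\nu)=\kappa$.
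\end{proof}

\subsection{Computing powers}

\begin{theorem}\label{criterion}
An element $\alpha\in\GL(n,q)$ is an $M^{th}$ power if and only if, for every $f\in\Phi$, the
partition $w_f(\alpha)$ is $s(f)$ times an admissible partition.
\end{theorem}

\begin{proof}
Let $X\in\GL(n,q)$ and $f\in\Phi$, and write $f(x^M)=(g_1\cdots g_l)^e$ as in Lemma~\ref{degrees}.
The $g_i$ are pairwise coprime, so
$$\ker f(X^M)^j=\bigoplus_{i=1}^l\ker g_i(X)^{ej}.$$
Take dimensions using \eqref{kernel}, and subtract the equation for $j-1$ from that for $j$. This
gives
\begin{equation}\label{key}
w_f(X^M)=\sum_{i=1}^l\frac{\deg g_i}{\deg f}\,B\bigl(w_{g_i}(X)\bigr).
\end{equation}
Every coefficient $\deg g_i/\deg f$ is a multiple of $s(f)$, and $B$ is additive. Hence
$w_f(X^M)=s(f)B(\nu)$ for some partition $\nu$, and $B(\nu)$ is admissible by Lemma~\ref{blocks}.

Conversely, if $\alpha$ satisfies the condition, Lemma~\ref{blocks} lets us write
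$w_f(\alpha)=s(f)B(\nu_f)$. For each $f$, choose an irreducible factor $g_f\in\Phi$ of $f(x^M)$ of
degree $s(f)\deg f$. The polynomials $f(x^M)$ are pairwise coprime, so $g_f$ divides no other one of
them. Since $\sum_f|\nu_f|\deg g_f=n$, there is an $X\in\GL(n,q)$ with $w_{g_f}(X)=\nu_f$ for all
$f$ and with all other partitions zero. By \eqref{key}, $w_f(X^M)=w_f(\alpha)$ for every $f$. Thus
$\alpha$ is conjugate to $X^M$, and so it is an $M^{th}$ power.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generating functions for the $M^{th}$ powers}\label{S-gf}

In the following products, $d$ runs over the positive integers and $s$ over the divisors of $M/e$.

\begin{theorem}\label{main}
Let $M\geq 2$ be any integer and $q$ any prime power.
\begin{enumerate}
\item For all powers,
\begin{align*}
C(u)&=\prod_{d,s}T_e(u^{sd})^{N_M(q,d,s)},\\
E(u)&=\prod_{d,s}\Bigl(\sum_{\kappa\textup{ admissible}}
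\frac{u^{sd|\kappa|}}{z(s\kappa;q^d)}\Bigr)^{N_M(q,d,s)}.
\end{align*}
\item For semisimple powers,
\begin{align*}
C_{\s}(u)&=\prod_{d,s}(1-u^{sd})^{-N_M(q,d,s)},\\
E_{\s}(u)&=\prod_{d,s}\Bigl(1+\sum_{j\geq 1}\frac{u^{sjd}}{|\GL(sj,q^d)|}\Bigr)^{N_M(q,d,s)}.
\end{align*}
\item For regular semisimple powers,
$$C_{\rs}(u)=\prod_d(1+u^d)^{N_M(q,d)},\qquad
E_{\rs}(u)=\prod_d\Bigl(1+\frac{u^d}{q^d-1}\Bigr)^{N_M(q,d)}.$$
\item If $p\mid M$, then every regular $M^{th}$ power is semisimple, so $C_{\rg}=C_{\rs}$ and
$E_{\rg}=E_{\rs}$. If $p\nmid M$, then
\begin{align*}
C_{\rg}(u)&=\prod_d(1-u^d)^{-N_M(q,d)},\\
E_{\rg}(u)&=\prod_d\Bigl(1+\sum_{j\geq 1}\frac{u^{jd}}{q^{(j-1)d}(q^d-1)}\Bigr)^{N_M(q,d)}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{criterion}, part (1) is \eqref{cycle} with
$W_f=\{s(f)\kappa:\kappa\text{ admissible}\}$. For the other parts, keep only the partitions of the
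relevant shape and use \eqref{special}. For $m\geq 1$, we have $(m)\in W_f$ if and only if
$s(f)\mid m$. We have $(1^m)\in W_f$ if and only if $s(f)=1$ and either $e=1$ or $m=1$.
\end{proof}

\begin{example}
Take $M=6$ and $q=3$, so that $e=3$; this is outside (i)--(iii). In degrees one and two, $s(f)=1$
for $f=x-1$ and $f=x^2+1$, and $s(f)=2$ otherwise. The partition $(1,1)$ is not admissible. So the
sixth powers in $\GL(2,3)$ are $I$, $-I$ and the six elements with characteristic polynomial
$x^2+1$.
\end{example}

It remains to match Theorem~\ref{main} with the notation of~\cite{KS}.

\subsection{$(M,q)=1$}

Parts (3) and (4) are case (i), namely~\cite[Theorems 5.2 and 5.3]{KS}. The second form of
$E_{\rg}$ given there comes from summing the geometric series in (4).

For case (ii), let $M=r^a$ with $r\neq p$ prime. Put $N_M^0(q,d)=N_M(q,d)$. For $1\leq i\leq a$,
let $N_M^i(q,d)$ be the number of $f\in\Phi$ of degree $d$ for which all irreducible factors of
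$f(x^M)$ have degree $r^id$. The next corollary contains~\cite[Theorems 6.2 and 7.5]{KS}.

\begin{corollary}
Let $M=r^a$ with $r\neq p$ prime. Then $N_M(q,d,r^i)=N_M^i(q,d)$ for $0\leq i\leq a$, and
\begin{align*}
C_{\s}(u)&=\prod_{i=0}^a\prod_{d\geq 1}(1-u^{r^id})^{-N_M^i(q,d)},\\
E_{\s}(u)&=\prod_{i=0}^a\prod_{d\geq 1}
\Bigl(1+\sum_{j\geq 1}\frac{u^{r^ijd}}{|\GL(r^ij,q^d)|}\Bigr)^{N_M^i(q,d)},\\
C(u)&=\prod_{j\geq 1}\prod_{i=0}^a\prod_{d\geq 1}(1-u^{jr^id})^{-N_M^i(q,d)}.
\end{align*}
\end{corollary}

\begin{proof}
Let $f$ have degree $d$ and $s=s(f)>1$. Then $M_\tau=M$, so $M\mid q^{sd}-1$. Thus $\F_{q^{sd}}$
contains all $M^{th}$ roots of unity, as well as an $M^{th}$ root of each root of $f$. So $f(x^M)$
splits over this field, and by Lemma~\ref{degrees} all its irreducible factors have degree $sd$.
This proves the first claim. Now use Theorem~\ref{main} and $T_1(u)=\prod_{j\geq 1}(1-u^j)^{-1}$.
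\end{proof}

\subsection{$M$ is a prime and $q$ is a power of $M$}

Let $N(q,d)$ be the number of polynomials of degree $d$ in $\Phi$. The next corollary is case (iii),
namely~\cite[Proposition 10.6, Theorem 10.7 and Proposition 10.9]{KS}.

\begin{corollary}
Let $M=p$. Every semisimple element is an $M^{th}$ power, a regular element is an $M^{th}$ power if
and only if it is semisimple, and
\begin{align*}
C(u)&=\prod_{d\geq 1}\Bigl(\prod_{k\geq 1}
\frac{1+u^{d(kM-1)}+\cdots+u^{d(kM-(M-1))}}{1-u^{dkM}}\Bigr)^{N(q,d)},\\
E(u)&=\prod_{d\geq 1}\Bigl(\sum_{\kappa\textup{ admissible}}
\frac{u^{d|\kappa|}}{z(\kappa;q^d)}\Bigr)^{N(q,d)}.
\end{align*}
\end{corollary}

\begin{proof}
Here $e=M$, so $s(f)=1$ for every $f$. Apply Theorem~\ref{main} and \eqref{T}.
\end{proof}

In~\cite{KS} the last sum is indexed by the image of a map $\Theta_M$, which splits every part $k$
of a partition into $M$ nearly equal parts. The transpose of this splitting of $k$ is $B((1^k))$,
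and transposition turns unions of partitions into sums. So $\Theta_M$ becomes $B$ after
transposition, and the two sums agree by Lemma~\ref{blocks}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generating functions when $M$ is a prime and $(M,q)=1$}\label{S-prime}

Unique factorisation in $\F_q[x]$ gives
$$c(q,u):=\prod_{f\in\Phi}(1-u^{\deg f})^{-1}=\frac{1-u}{1-qu}
=\exp\sum_{n\geq 1}(q^n-1)\frac{u^n}{n}.$$
The following analogue holds for every $M$.

\begin{lemma}\label{zeta}
We have
$$Z(u):=\prod_{f\in\Phi}\bigl(1-u^{s(f)\deg f}\bigr)^{-1/s(f)}=\exp\sum_{n\geq 1}h(n)\frac{u^n}{n}.$$
\end{lemma}

\begin{proof}
The coefficient of $u^n/n$ in $\log Z(u)$ is the sum of $\deg f$ over all $f$ with
$s(f)\deg f\mid n$. By Lemma~\ref{degrees}(1), this counts the elements of $(\F_{q^n}^*)^M$.
\end{proof}

We can now recover~\cite[Theorems 8.3, 8.5 and 8.7]{KS}.

\begin{theorem}\label{prime}
Let $M\neq p$ be a prime, and let $t$ be the order of $q$ modulo $M$. Then
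\begin{align*}
C_{\rg}(u)&=c(q,u)\prod_{k\geq 0}c(q^t,u^{M^kt})^{\frac{1-M}{M^{k+1}t}},\\
C_{\s}(u)&=c(q,u)\,c(q^t,u^t)^{\frac{1-M}{Mt}}
\prod_{k\geq 1}c(q^t,u^{M^kt})^{\frac{(M-1)^2}{M^{k+1}t}}.
\end{align*}
Moreover, $C_{\rs}(u)=C_{\rg}(u)/C_{\rg}(u^2)$ and $C(u)=\prod_{j\geq 1}C_{\s}(u^j)$.
\end{theorem}

\begin{proof}
Each $s(f)$ is $1$ or $M$. Let $G(u)$ and $H(u)$ be the products of $(1-u^{\deg f})^{-1}$ over the
$f$ with $s(f)=1$ and with $s(f)=M$, respectively. Put $R(u)=c(q^t,u^t)^{(M-1)/(Mt)}$. We have
$h(n)=(q^n-1)/M$ if $t\mid n$, and $h(n)=q^n-1$ otherwise. So Lemma~\ref{zeta} gives the second of
the equations
$$G(u)H(u)=c(q,u),\qquad G(u)H(u^M)^{1/M}=Z(u)=c(q,u)/R(u).$$
Dividing and then iterating, we get
$$H(u)=R(u)H(u^M)^{1/M}=\prod_{k\geq 0}R(u^{M^k})^{1/M^k}.$$
By Theorem~\ref{main}, $C_{\rg}(u)=G(u)=c(q,u)/H(u)$ and
$$C_{\s}(u)=G(u)H(u^M)=c(q,u)R(u)^{-1}H(u^M)^{1-1/M}.$$
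These are the displayed formulas. The other two are immediate from Theorem~\ref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact value of $M^{th}$ powers in some cases}\label{S-exact}

We use one more classical fact: $\GL(m,Q)$ has $Q^{m(m-1)}$ unipotent elements~\cite{FH}. Together
with Euler's identity, it gives
\begin{equation}\label{euler}
\sum_w\frac{y^{|w|}}{z(w;Q)}
=\sum_{m\geq 0}\frac{(y/Q)^m}{(1-Q^{-1})\cdots(1-Q^{-m})}
=\prod_{i\geq 1}\Bigl(1-\frac{y}{Q^i}\Bigr)^{-1},
\end{equation}
where $w$ runs over all partitions. The sum in the next theorem is the main term, for large $q$,
found in~\cite{KKS}. For prime $M$ the theorem is~\cite[Theorem 9.3]{KS}.

\begin{theorem}
Let $(M,q)=1$. Let $n_0$ be the minimum of $rt_r$ over the primes $r\mid M$, where $t_r$ is the
order of $q$ modulo $r$. For $n<n_0$,
$$\frac{|\GL(n,q)^M|}{|\GL(n,q)|}
=\sum_{m_1+2m_2+\cdots=n}\ \prod_{i\geq 1}\frac{1}{m_i!\,i^{m_i}\,(M,q^i-1)^{m_i}}.$$
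\end{theorem}

\begin{proof}
Suppose that a prime $r$ divides $s(f)$. Then $r\mid M_\tau$, so $r$ divides both $M$ and
$q^{\deg f}-1$. Hence $t_r\mid\deg f$ and $s(f)\deg f\geq n_0$. Modulo $u^{n_0}$, we may therefore
drop all factors with $s(f)>1$ from both $E(u)$ and $Z(u)$. Apply \eqref{euler} to the remaining
factors of $E(u)$, with $y=u^{\deg f}$ and $Q=q^{\deg f}$. By Lemma~\ref{zeta},
$$E(u)\equiv\prod_{i\geq 1}Z(u/q^i)=\exp\sum_{k\geq 1}\frac{u^k}{k\,(M,q^k-1)}\pmod{u^{n_0}}.$$
Now expand the exponential.
\end{proof}

\begin{remark}
For a prime $M\neq p$, Theorem~\ref{main}(1) and \eqref{euler} give
$$E(u)=\prod_{i\geq 1}C_{\rg}(u/q^i)\cdot
\prod_{d\geq 1}\Bigl(\sum_w\frac{u^{Md|w|}}{z(Mw;q^d)}\Bigr)^{N(q,d)-N_M(q,d)}.$$
This corrects two formulas in the arXiv text of~\cite{KS}. In the factor $P_1$ of Theorem 9.1 there,
the subscript $m_i(\lambda)$ should be $Mm_i(\lambda)$. Corollary 9.4 there gives $31/216$ for the
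proportion of squares in $\GL(2,3)$, while the true value is $16/48$. Neither correction affects the
other results of~\cite{KS} proved above.
\end{remark}

\end{document}
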